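# Hidden nodes in graphical models of diffusions are generically identifiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider diffusions whose drift respects a directed graph and whose driving Brownian motions may be correlated. For every graph, and within a generic class of smooth drifts compatible with it, we show that the law of the observed coordinates determines the subsystem of all their ancestors, up to an affine change of the hidden coordinates. One observed coordinate suffices. In particular, the number of hidden ancestors and all directed edges between ancestors are identified. We describe the remaining ambiguity and give graphical conditions under which noise correlations and intervention effects are identified too. For polynomial drifts of degree at least three, the conclusion holds for almost all coefficients and against every competing model of that degree. It fails for Ornstein-Uhlenbeck processes.

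## 1 Introduction

Local independence graphs describe how the coordinates of a stochastic process influence each other [5, 15]. Mogensen and Hansen determined what local independence reveals about such a graph when some coordinates are hidden [13], and when the errors are correlated [14]. In the latter case the answer is a Markov equivalence class, and deciding equivalence is coNP-complete. Recent work adds Markov properties for sample paths and new separation criteria [2, 11]. All these methods rest on independence statements. They lead to an equivalence class of graphs on the observed nodes, and they cannot recover the structure behind a single observed coordinate.

The question underlying this line of work is how much of the graph can be learned from the observed process at all. We answer it for generic diffusions with a constant diffusion matrix: the directed graph on the ancestors of the observed nodes is determined, hidden nodes included, and so are the drift and the noise up to an affine change of the hidden coordinates. The graph may have cycles, confounders and correlated errors. No interventions, instruments or stationarity assumptions are used. Genericity is taken among the drifts compatible with the graph, so the result covers sparse systems in which most hidden nodes are far from every observed node.

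Linear Gaussian systems have many inequivalent realizations [12]. Browning et al. [4] use moment recurrences to find identifiable parameters of partially observed linear equations and of certain two-dimensional nonlinear ones. Geiger et al. [8] identify parts of a partially observed vector autoregression with non-Gaussian errors. The results of [9, 20] concern latent diffusions seen through an injective map, so that no coordinate is lost. Identifiability of nonlinear latent dynamics with a causal interpretation is listed as an open problem in [6]. Classical relatives of our theorem are the embedding theorem of Takens [19] and the generic identifiability of finite hidden Markov models [16, 1].

Two ingredients of the proof are borrowed. Commutators of the generator with the observation come from the estimation algebra of filtering theory [3, 10], and comparing two systems through their pasts and futures comes from realization theory [18]. In a sparse graph, commutators reach the parents of a node only approximately, and the approximation depends on the unknown drift. Our main step uses positivity to carry this approximation over to a second model. We then show that the parents are affine coordinates in that model as well, which allows the argument to be repeated along the graph.

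Section 2 introduces the models. Section 3 states the identifiability theorems and proves that their assumptions are generic for smooth drifts. Section 4 characterizes the equivalent graphs. The longer proofs are in Appendices A and B.

## 2 Partially observed diffusions

We first look at a case in which identification fails.

**Example 1.** Let $W^1,W^2,W^3$ be independent Brownian motions and consider the stationary solutions of
$$
\begin{aligned}
dX^1&=(-2X^1+X^2+X^3)\,dt+dW^1, & d\tilde X^1&=(-2\tilde X^1+\sqrt2\,\tilde X^2)\,dt+dW^1,\\
dX^2&=-3X^2\,dt+dW^2, & d\tilde X^2&=(-3\tilde X^2+2\tilde X^3)\,dt+dW^2,\\
dX^3&=-X^3\,dt+dW^3, & d\tilde X^3&=-\tilde X^3\,dt+dW^3.
\end{aligned}
$$
Apart from loops, the graphs are $2\to1\leftarrow3$ and $3\to2\to1$. Both $X^1$ and $\tilde X^1$ are centered Gaussian processes with spectral density
$$
\frac1{2\pi(\omega^2+4)}\left(1+\frac{2\omega^2+10}{(\omega^2+9)(\omega^2+1)}\right).
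$$
No amount of data on the first coordinate can tell the two graphs apart. We will see that they can be told apart when the drifts are generic and nonlinear.

### 2.1 Itô diffusions and their graphs

A *model* on a finite set $V$ is a process in $\mathbb R^V$ solving
$$
dX_t=b(X_t)\,dt+\sigma\,dW_t,\qquad t\ge0,
$$
where $X_0$ has law $\nu$ and is independent of the Brownian motion $W$, and $\Sigma=\sigma\sigma^T$ is positive definite. We use two classes.

- A model is *bounded* if $b\in C_b^\infty$, the Fréchet space of smooth functions that are bounded together with all derivatives. The law $\nu$ is arbitrary.
- A model is *polynomial of degree at most $d$* if $b$ is such a polynomial, $X$ does not explode, and for each $t$ there is $c>0$ with $\sup_{s\le t}E e^{c|X_s|}<\infty$.

**Definition 2** (Canonical graph [14]). The canonical graph of a model has a directed edge $k\to j$ if $\partial_kb_j\not\equiv0$, and a blunt edge between $j\neq k$ if $\Sigma_{jk}\ne0$. A drift is *compatible* with a graph $\mathcal D$ if each $b_j$ depends only on $x_{\mathrm{pa}(j)}$.

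Here $\mathrm{pa}$, $\mathrm{ch}$ and $\mathrm{an}$ denote parents, children and ancestors. As in [14], a graph called $\mathcal D$ is assumed to contain every loop $j\to j$.

Fix a nonempty set $O\subseteq V$ of observed nodes. The coordinates in $\mathrm{an}(O)$ solve a closed system, and the drifts of the other coordinates have no effect on $X^O$. We therefore assume that $V=\mathrm{an}(O)$ in $\mathcal D$. A tilde marks objects belonging to a second model, on a set $\tilde V\supseteq O$.

**Definition 3.** The models $X$ and $\tilde X$ are *observationally equivalent* if $X^O$ and $\tilde X^O$ have the same law. We call $X$ an *affine image* of $\tilde X$ if $T\tilde X$ has the law of $X$ for an affine map $T:\mathbb R^{\tilde V}\to\mathbb R^V$ with $(T\tilde x)_i=\tilde x_i$ for $i\in O$. If $T$ is invertible, the models are *affinely equivalent*.

Let $T_0$ be the linear part of such a map. Comparing quadratic variations gives $T_0\tilde\Sigma T_0^T=\Sigma$. Hence $|\tilde V|\ge|V|$, and equality makes $T$ invertible. In that case $b\circ T=T_0\tilde b$, because the law of a model determines its drift.

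### 2.2 Commutators

Let $L=\frac12\mathrm{tr}(\Sigma\nabla^2)+b\cdot\nabla$ be the generator, and put $\Gamma(f,g)=\nabla f^T\Sigma\nabla g$ and $\partial_v=v\cdot\nabla$. We identify functions with multiplication operators and write $\mathrm{ad}_AA'=[A,A']=AA'-A'A$. For an affine function $a(x)=u\cdot x+c$, define
$$
J_a=[L,a]=\partial_v+u\cdot b,\qquad v=\Sigma u.
$$

**Lemma 4.** *Let $B$ be smooth with $\partial_vB=u\cdot b$. For $m\ge1$,*
$$
\mathrm{ad}_{J_a}^mL=\partial_v^m(b-\Sigma\nabla B)\cdot(\nabla+\nabla B)+\partial_v^m\big(\tfrac12\Gamma(B,B)-LB\big).\tag{1}
$$
*In particular, this operator has order at most one.*

*Proof.* We have $J_a=e^{-B}\partial_ve^B$ and $e^BLe^{-B}=L-\Gamma(B,\cdot)+\frac12\Gamma(B,B)-LB$. Commuting with $\partial_v$ differentiates the coefficients of the last operator, whose second-order coefficients are constant. Conjugating back replaces $\nabla$ by $\nabla+\nabla B$. ∎

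## 3 Identifiability of the ancestral system

### 3.1 Smooth drifts

For a bounded model and a node $i$, let
$$
\mathfrak g_i=\mathrm{span}\{f(x_i)\,\mathrm{ad}_{J_{x_i}}^mL:\ f\in C_c^\infty(\mathbb R),\ m\ge1\}.
$$
Its elements have the form $\xi\cdot\nabla+\varphi$ with coefficients in $C_b^\infty$. We measure distances between them by the uniform norm of the coefficients. As usual, $C_0$ denotes the continuous functions vanishing at infinity.

**Definition 5.** A bounded model with drift compatible with $\mathcal D$ is *nondegenerate* if:

- **(N1)** for every $i\in V$, the closure of $\mathfrak g_i$ contains every function $g(x_{\mathrm{pa}(i)})$ with $g\in C_0(\mathbb R^{\mathrm{pa}(i)})$;
- **(N2)** whenever $u,w\in\mathbb R^V$ and $\partial_w(u\cdot b)\equiv0$, there is no edge $k\to j$ with $w_k\neq0$ and $u_j\ne0$.

These conditions play the role of faithfulness. They involve neither $O$ nor $\nu$, and (N2) implies that the directed edges of $\mathcal D$ are the canonical ones.

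**Theorem 6.** *Fix any $\mathcal D$ and any positive definite $\Sigma$. Among the drifts in $C_b^\infty$ compatible with $\mathcal D$, the nondegenerate ones contain a countable intersection of open dense sets.*

*Proof.* Condition (N2) holds if the functions $\partial_kb_j$, $k\in\mathrm{pa}(j)$, are linearly independent. This is an open condition. It holds for $b^*_j=\sum_{k\in\mathrm{pa}(j)}\sin(\lambda_jx_k)$ with distinct $\lambda_j>0$. It then holds for $b+\delta b^*$ for all but finitely many $\delta$, so it is dense.

For (N1), fix $i$ and put $\kappa=\Sigma_{ii}$, $v=\Sigma e_i$ and $y=x_i$. For $k\in\mathrm{pa}(i)\setminus\{i\}$ let $z_k=x_k-\Sigma_{ki}x_i/\kappa$. Then $(y,z)$ are coordinates on $\mathbb R^{\mathrm{pa}(i)}$ with $\partial_vy=\kappa$ and $\partial_vz=0$. Countably many functions $f(y)h(z)^2$, with $f,h\in C_c^\infty$, span a dense subspace of $C_0$. Fix one of them and $\varepsilon>0$. The drifts for which some element of $\mathfrak g_i$ is at distance less than $\varepsilon$ from $fh^2$ form an open set. We show that it is dense.

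Convolve a drift along $v$ with an approximate identity whose Fourier transform has compact support. This preserves compatibility and converges in $C_b^\infty$. So we may start from a drift $b$ with $\sup|\partial_v^m\partial^\alpha b|\le C_\alpha\Lambda^m$ for some $\Lambda$ and all $m,\alpha$. Add the compatible perturbation
$$
b'=\delta\,h(z)\cos(\lambda y)\,e_i,\qquad\text{where }\omega:=\lambda\kappa>\Lambda .
$$
Apply (1) to $b+b'$ with $B=B^\circ+B'$, where
$$
B^\circ=\int_0^{y/\kappa}b_i(x-sv)\,ds,\qquad B'=\delta\,h(z)\sin(\lambda y)/\omega .
$$
By Leibniz' rule, uniformly on $\{y\in\mathrm{supp}f\}$ and as $m\to\infty$,
$$
\mathrm{ad}^m_{J_{x_i}}L=\partial_v^m\Psi+O\big((\omega+\Lambda)^m\big),\qquad\Psi=\tfrac12\Gamma(B',B')-b'\cdot\nabla B'.
$$
Since $\nabla B'=\delta\kappa^{-1}h\cos(\lambda y)e_i+O(\delta/\lambda)$, we get
$$
\Psi=H_0(z)-\frac{\delta^2}{4\kappa}\big(H_1(z)\cos2\lambda y+H_2(z)\sin2\lambda y\big),
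$$
where $H_1=h^2+O(1/\lambda)$ does not depend on $\delta$. Divide by $(2\omega)^m$ and let $m\to\infty$ along $m\equiv0$ and along $m\equiv1$ modulo $4$. As $\omega+\Lambda<2\omega$, the limits are nonzero multiples of
$$
H_1\cos2\lambda y+H_2\sin2\lambda y\qquad\text{and}\qquad H_2\cos2\lambda y-H_1\sin2\lambda y .
$$
Multiplying these by $f\cos2\lambda y$ and $-f\sin2\lambda y$ and adding shows that $fH_1$ lies in the closure of $\mathfrak g_i$. Choose $\lambda$ so large that $\sup|fH_1-fh^2|<\varepsilon$. Then $\delta\neq0$ may be taken arbitrarily small. ∎

The following is our main result.

**Theorem 7.** *Let $X$ and $\tilde X$ be nondegenerate bounded models, each consisting of ancestors of $O$. Their dimensions, graphs, diffusion matrices and initial laws are arbitrary. If they are observationally equivalent, then they are affinely equivalent, and their graphs have the same directed edges up to a relabeling of the hidden nodes.*

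Affine equivalence is proved in Appendix A. The statement about graphs then follows from Theorem 11.

### 3.2 Polynomial drifts

For polynomial drifts, genericity can be taken in the sense of Lebesgue measure, and the second model need not be generic. Let $b$ have degree at most $d\ge3$ and let $a(x)=u\cdot x+c$. In (1) we can take $B$ of degree at most $d+1$. Since $2d-2\ge d+1$, the first-order part vanishes for $m=2d-2$, and
$$
q_a:=\mathrm{ad}_{J_a}^{2d-2}L=\partial_v^{2d-2}\big(\tfrac12\Gamma(B,B)-b\cdot\nabla B\big)\tag{2}
$$
is a polynomial of degree at most two. Let $Q(u)$ be its Hessian matrix. Condition (N1) is replaced by a finite-dimensional one:

- **(P)** if a subspace $U\subseteq\mathbb R^V$ contains $e_i$ for $i\in O$, and $Q(u)\Sigma U\subseteq U$ for all $u\in U$, then $U=\mathbb R^V$.

**Theorem 8.** *Fix $\mathcal D$, $O$, $\Sigma$ and $d\ge3$.*

1. *Conditions (P) and (N2) hold for all compatible drifts of degree at most $d$ outside a proper algebraic subset.*
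2. *Let $X$ and $\tilde X$ be observationally equivalent polynomial models of degree at most $d$, of any dimensions. If $X$ satisfies (P), then $X$ is an affine image of $\tilde X$.*

The proof is in Appendix B. For odd $d$, the compatible drifts whose leading part $b^{(d)}$ satisfies $x\cdot b^{(d)}(x)<0$ for $x\neq0$ form a nonempty open set. They define polynomial models whenever $\nu$ has an exponential moment.

**Example 9.** Let $O=\{1\}$, $\Sigma=I$, $b_1=-x_1^3+cx_1^2x_2$ and $b_2=-x_2^3$, with $|c|\le1$. Taking $B=-x_1^4/4+cx_1^3x_2/3$ in (2) gives
$$
q_{x_1}=(20c^2-180)x_1^2+120c\,x_1x_2-12c^2x_2^2 .
$$
Thus (P) holds exactly when $c\neq0$, that is, when the hidden node is a parent of the observed one.

## 4 Observational equivalence of graphs

An affine change of coordinates can mix hidden nodes with each other and with observed nodes. We now determine what this can do to the graph.

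**Definition 10.** Node $j$ *dominates* node $k$ if $\mathrm{pa}(k)\subseteq\mathrm{pa}(j)$ and $\mathrm{ch}(j)\subseteq\mathrm{ch}(k)$.

**Theorem 11.** *Let $X$ satisfy (N2) with respect to $\mathcal D$. Let $\tilde X$ be affinely equivalent to $X$, with the law of $SX+c$.*

1. *The canonical graph of $\tilde X$ has at least as many directed edges as $\mathcal D$. The numbers are equal if $\tilde X$ also satisfies (N2).*
2. *If the numbers are equal, the hidden nodes of $\tilde X$ can be relabeled so that the graphs have the same directed edges and $S_{jk}\ne0$ only when $j$ dominates $k$.*
3. *Conversely, let $S$ be an invertible matrix with this zero pattern whose rows indexed by $O$ are those of the identity. Then $SX$ is observationally equivalent to $X$ and has the same directed edges.*

*Proof.* Let $\mathcal M$ be the space of matrices with $M_{jk}=0$ unless $k\to j$ in $\mathcal D$, and define $\tilde{\mathcal M}$ likewise. Their dimensions are the numbers of directed edges. Condition (N2) says that $\partial_w(u\cdot b)\equiv0$ implies $u^T\mathcal Mw=0$.

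Suppose $\partial_k\tilde b_j\equiv0$. Since $\tilde b(Sx+c)=Sb(x)$, we can apply (N2) with $u=S^Te_j$ and $w=S^{-1}e_k$. This shows $S\mathcal MS^{-1}\subseteq\tilde{\mathcal M}$, and part 1 follows, its last claim by symmetry.

If the dimensions agree, then $S\mathcal M=\tilde{\mathcal M}S$. Some term in the expansion of $\det S$ is nonzero, so we can relabel the nodes of $\tilde X$ to make all $S_{jj}$ nonzero. This fixes $O$. Let $R_j$ be the support of row $j$ of $S$ and $C_k$ the support of column $k$. Comparing the dimensions of $e_j^TS\mathcal M$ and $e_j^T\tilde{\mathcal M}S$ gives
$$
|\widetilde{\mathrm{pa}}(j)|=|\mathrm{pa}(R_j)|\ge|\mathrm{pa}(j)|.
$$
The two outer terms have the same sum over $j$, so $\mathrm{pa}(R_j)=\mathrm{pa}(j)$. The same argument for columns gives $\widetilde{\mathrm{ch}}(C_k)=\widetilde{\mathrm{ch}}(k)$.

Now $e_j^TS\mathcal Me_k$ is nonzero exactly when $k\in\mathrm{pa}(R_j)=\mathrm{pa}(j)$. It equals $e_j^T\tilde{\mathcal M}Se_k$, which is nonzero exactly when $j\in\widetilde{\mathrm{ch}}(k)$. So the directed edges agree. The identities for $R_j$ and $C_k$ then give the domination statement.

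In part 3, the zero pattern gives $S\mathcal M\subseteq\mathcal M$ and $\mathcal MS\subseteq\mathcal M$, hence $S\mathcal MS^{-1}=\mathcal M$. The Jacobian of the new drift therefore takes values in $\mathcal M$. No edge is created, and by part 1 none is lost. ∎

Together with Theorem 8, this characterizes the graph of a generic polynomial model. Among all polynomial models of degree at most $d$ with the same observed law, it has the fewest nodes and, subject to this, the fewest directed edges. Every minimizer has the same directed edges up to relabeling.

In the next result, an intervention replaces the equation of a coordinate by a prescribed path, as in [17].

**Corollary 12.** *In the situation of Theorem 11(2), the following hold.*

1. *If no hidden node dominates another node, then the graphs also have the same blunt edges, and each hidden coordinate is identified up to scale and shift.*
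2. *Suppose that no hidden node dominates an observed node, or that neither graph has a blunt edge between a hidden and an observed node. Then every intervention on observed coordinates gives $X^O$ and $\tilde X^O$ the same law, up to a possible explosion time.*

*Proof.* In the first case $S$ is diagonal, and $\tilde\Sigma=S\Sigma S^T$. In the second case, put $H=V\setminus O$. We have $S_{HO}=0$, either by Theorem 11 or because $\tilde\Sigma_{HO}=S_{HO}\Sigma_{OO}+S_{HH}\Sigma_{HO}$. The change of coordinates then acts on the hidden block alone, so it also maps one post-intervention system to the other. ∎

**Example 13.** In both graphs of Example 1, no hidden node dominates another node. With nondegenerate drifts, the law of $X^1$ thus determines the whole graph, blunt edges included. In the graph $1\rightleftarrows2$ with $O=\{1\}$, node $2$ dominates node $1$. Replacing $X^2$ by $X^2+cX^1$ can create or remove the blunt edge, so the first part of the corollary needs its assumption.

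## 5 Conclusion

For generic nonlinear diffusions, the observed law determines the directed graph of all ancestors of the observed nodes, and domination describes the ambiguity that remains. The contrast with Example 1 shows that Ornstein-Uhlenbeck processes are atypical in this respect.

These are statements about exact laws in continuous time. They give no estimator or rate, and distant ancestors may be hard to estimate. Theorem 7 compares two nondegenerate models, whereas Theorem 8 allows a degenerate competitor but bounds its degree. We have not treated state-dependent diffusion matrices, or models that are generic among quadratic drifts.

## Appendix A. Proof of Theorem 7

Let $P_t$ be the transition semigroup of a bounded model, $p_t(x,x')$ its kernel, and $\pi_t$ the density of $X_t$ for $t>0$. We use the following standard facts (see [7, Chapter 9] for the derivative bounds).

- For fixed $t>0$, every derivative of $p_t$ is bounded by $Ce^{-c|x-x'|^2}$ for some $C,c>0$.
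- For bounded Borel $\psi$, we have $P_t\psi\in C_b^\infty$ and $\sup|\nabla P_t\psi|\le Ct^{-1/2}\sup|\psi|$ for $t\le1$. Also $P_t\psi\to\psi$ almost everywhere as $t\to0$.
- With $n_t$ the density of $N(0,t\Sigma)$,
$$
p_t(x,x')\ge n_t(x'-x)\exp\big(-C(1+t+|x'-x|)\big).\tag{3}
$$

The last bound follows from Girsanov's formula and Jensen's inequality under the Brownian bridge.

A *word* is an operator $K=f_0P_{t_1}f_1\cdots P_{t_m}f_m$ with $m\ge1$, $t_j>0$ and $f_j\in C_b^\infty(\mathbb R^O)$. Let $\tilde K$ be the same expression in the second model. Observational equivalence says that $\nu K1=\tilde\nu\tilde K1$ for all words.

**Definition 14.** A pair $(\psi,\tilde\psi)$ of bounded Borel functions is *matched* if $\nu K\psi=\tilde\nu\tilde K\tilde\psi$ for all words $K$. A pair $(a,\tilde a)$ of real Borel functions is *visible* if multiplication by $(f(a),f(\tilde a))$ preserves matched pairs for every bounded Borel $f$.

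The pair $(1,1)$ is matched. Matched pairs form a linear space that is closed under bounded pointwise limits and is unaffected by changes on Lebesgue null sets. It is preserved by $(P_t,\tilde P_t)$. Difference quotients show that $(L,\tilde L)$ preserves matched pairs in $C_b^\infty$. The pairs $(x_i,\tilde x_i)$, $i\in O$, are visible.

Our goal is to find, for each $k\in V$, an affine function $\tilde a_k$ such that $(x_k,\tilde a_k)$ is visible.

### A.1 Transfer of approximate identities

For an operator $K$ with kernel $k$, let $\|K\|$ be the infimum of the total masses of positive measures $c$ on $(0,\infty)$ such that $|k|\le\int p_s\,c(ds)$. This norm is submultiplicative, $\|P_t\|\le1$, and $|K1|\le\|K\|$. By the derivative bounds and (3), $\|AP_tA'\|<\infty$ for all differential operators $A,A'$ with coefficients in $C_b^\infty$. Let $\mathcal W$ be the closed linear span of the words. It is closed under products.

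**Lemma 15.** *In a nondegenerate model, $P_tf$ and $fP_t$ belong to $\mathcal W$ for all $f\in C_c^\infty(\mathbb R^V)$ and $t>0$.*

*Proof.* Call a differential operator $A$ with coefficients in $C_b^\infty$ *accessible* if $P_sAP_t\in\mathcal W$ for all $s,t>0$. Functions in $C_c^\infty(\mathbb R^O)$ are accessible. So is $L$, because
$$
\|P_s(\varepsilon^{-1}(P_\varepsilon-I)-L)P_t\|\le\varepsilon\|L^2P_t\|.
$$
Products of accessible operators are accessible, because $P_sAP_\varepsilon A'P_t\in\mathcal W$ and
$$
\|P_sA(P_\varepsilon-I)A'P_t\|\le\varepsilon\|P_sA\|\,\|LA'P_t\|.
$$
Finally, since $\|\partial_jP_t\|<\infty$, accessibility of operators of order at most one is preserved under uniform convergence of their coefficients.

Suppose that all of $C_c^\infty(\mathbb R^S)$ is accessible, and let $i\in S$ and $\chi\in C_c^\infty(\mathbb R^S)$. Take $F\in C_c^\infty(\mathbb R^S)$ equal to $x_i$ near the support of $\chi$. Differential operators are local, so
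$$
\chi\,\mathrm{ad}^m_{J_{x_i}}L=\chi\,\mathrm{ad}^m_{[L,F]}L.\tag{4}
$$
Hence $\chi Z$ is accessible for every $Z\in\mathfrak g_i$. By (N1), $\chi g$ is accessible for $g\in C_c^\infty(\mathbb R^{\mathrm{pa}(i)})$. By the Stone-Weierstrass theorem, all of $C_c^\infty(\mathbb R^{S\cup\mathrm{pa}(i)})$ is accessible. Starting from $O$ we reach $V$.

It remains to let $\varepsilon\to0$ in $P_tfP_\varepsilon$ and $P_\varepsilon fP_t$. The errors are at most $\varepsilon\|P_tfL\|$ and $\varepsilon\|LfP_t\|$. ∎

**Lemma 16.** *Let $(\eta_\ell,\tilde\eta_\ell)$ be pairs of nonnegative kernels that act on bounded functions and preserve matched pairs. Suppose that $\eta_\ell1\le C$ for all $\ell$, and that $\eta_\ell\psi\to\psi$ pointwise for every bounded continuous $\psi$. Then, for each $s>0$,*
$$
\tilde\pi_s(x)\,dx\,\tilde\eta_\ell(x,dx')\longrightarrow\tilde\pi_s(x)\,dx\,\delta_x(dx')\quad\text{weakly.}
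$$

*Proof.* For words $K$ and $K'$,
$$
\tilde\nu\tilde K\tilde\eta_\ell\tilde K'1=\nu K\eta_\ell K'1\longrightarrow\nu KK'1=\tilde\nu\tilde K\tilde K'1.\tag{5}
$$
In particular, the total mass $\tilde\nu\tilde P_s\tilde\eta_\ell1$ tends to one, and it is at most $C$ for all $s$ and $\ell$. Since $\tilde\eta_\ell$ is nonnegative, it follows that
$$
|\tilde\nu A\tilde\eta_\ell A'1|\le C\|A\|\,\|A'\|
$$
for all operators $A,A'$ of finite norm in the second model. The convergence $\tilde\nu A\tilde\eta_\ell A'1\to\tilde\nu AA'1$ in (5) therefore extends to $A,A'\in\tilde{\mathcal W}$.

By Lemma 15 we may take $A=\tilde P_sf$ and $A'=f'\tilde P_1$ with $f,f'\in C_c^\infty$. This gives convergence against all test functions $f(x)f'(x')$. Together with the convergence of total mass, it gives weak convergence. ∎

### A.2 From a node to its parents

**Lemma 17.** *Suppose that $(x_i,\tilde a)$ is visible and $\tilde a$ is affine. For every $k\in\mathrm{pa}(i)$ there is a Borel function $\tilde a'$ such that $(x_k,\tilde a')$ is visible.*

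*Proof.* *Step 1: positive operators.* For $Z\in\mathfrak g_i$, let $\tilde Z$ be given by the same expression with $\tilde L$ and $\tilde a$ in place of $L$ and $x_i$. By Lemma 4, $\tilde Z$ has order at most one, and its coefficients are in $C_b^\infty$. As in (4), $Z$ is a polynomial in $L$ and in compactly supported smooth functions of $x_i$, and $\tilde Z$ is the same polynomial in the second model. So $(Z,\tilde Z)$ preserves matched pairs in $C_b^\infty$.

The semigroup generated by $L+Z$ has the Duhamel expansion
$$
e^{t(L+Z)}=\sum_{m\ge0}\int_{s_0+\dots+s_m=t}P_{s_0}ZP_{s_1}\cdots ZP_{s_m}\,ds_1\cdots ds_m .
$$
By the gradient bound, it converges in operator norm on bounded functions. The same holds in the second model, so this pair of semigroups preserves matched pairs. Both semigroups are given by nonnegative kernels, by the Feynman-Kac formula.

*Step 2: multiplication operators.* Let $g\in C_0(\mathbb R^{\mathrm{pa}(i)})$ and $h=e^g$. By (N1), choose $Z_\ell=\xi_\ell\cdot\nabla+\varphi_\ell\in\mathfrak g_i$ with $\xi_\ell\to0$ and $\varphi_\ell\to g$ uniformly. Let $\gamma_\ell$ be the semigroup generated by $L+\ell Z_\ell$ at time $1/\ell$. Then
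$$
\gamma_\ell\psi(x)=E\Big[e^{\int_0^1\varphi_\ell(U_s)ds}\psi(U_1)\Big],\qquad dU=(\xi_\ell+b/\ell)(U)\,ds+\ell^{-1/2}\sigma\,dW,\quad U_0=x .
$$
Thus $\gamma_\ell1$ is uniformly bounded, and $\gamma_\ell\psi\to h\psi$ pointwise for bounded continuous $\psi$.

Fix $M>\sup h$. The function $\log(M-h)$ is a constant plus an element of $C_0$, so the same construction gives kernels $\gamma'_\ell$ converging to $M-h$. Lemma 16 applies to $\eta_\ell=(\gamma_\ell+\gamma'_\ell)/M$.

Since $0\le\tilde\gamma_\ell\le M\tilde\eta_\ell$, the measures $\tilde\pi_1(x)\,dx\,\tilde\gamma_\ell(x,dx')$ are tight. Along a subsequence they converge to a measure dominated by $M\tilde\pi_1(x)\,dx\,\delta_x(dx')$. This limit equals $\tilde h(x)\tilde\pi_1(x)\,dx\,\delta_x(dx')$ for a Borel function $0\le\tilde h\le M$.

*Step 3: $(h,\tilde h)$ preserves matched pairs.* Let $K$ be a word of total time $s$. The measure $\tilde\nu\tilde K$ has a continuous density $\rho$ with $|\rho|\le C\tilde\pi_s$. Let $0\le\chi\le1$ be continuous with compact support, and let $\tilde\psi$ be bounded and continuous. As $\chi\rho/\tilde\pi_1$ is bounded and continuous, Step 2 gives
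$$
\int\chi\rho\,\tilde\gamma_\ell\tilde\psi\longrightarrow\int\chi\rho\,\tilde h\tilde\psi
$$
along the subsequence. The remaining part is at most a constant times $\int(1-\chi)\tilde\pi_s\,\tilde\eta_\ell1$. By Lemma 16 this tends to a constant times $\int(1-\chi)\tilde\pi_s$, which can be made arbitrarily small. Therefore, for a continuous matched pair,
$$
\nu K(h\psi)=\lim\nu K\gamma_\ell\psi=\lim\tilde\nu\tilde K\tilde\gamma_\ell\tilde\psi=\tilde\nu\tilde K(\tilde h\tilde\psi).
$$
For a general matched pair, apply this to $(P_t\psi,\tilde P_t\tilde\psi)$ and let $t\to0$.

*Step 4: coordinates.* Write $w=x_{\mathrm{pa}(i)}$. Apply the above with $g=e^{-|w|^2}$ and with $g=w_je^{-|w|^2}$, $j\in\mathrm{pa}(i)$. The resulting vector $\mathbf h$ is an injective continuous function of $w$. Let $\tilde{\mathbf h}$ be its counterpart. Multiplication by $(\Phi(\mathbf h),\Phi(\tilde{\mathbf h}))$ preserves matched pairs for polynomial $\Phi$, and hence for bounded Borel $\Phi$ by the monotone class theorem. Choose a Borel function $\Phi_k$ with $\Phi_k(\mathbf h)=x_k$, and put $\tilde a'=\Phi_k(\tilde{\mathbf h})$. ∎

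### A.3 Visible coordinates are affine

**Lemma 18.** *If $(x_k,\tilde a)$ is visible, then $\tilde a$ agrees almost everywhere with an affine function.*

*Proof.* Rescale $x_k$ and $\tilde a$ so that $\Sigma_{kk}=1$, and choose linear coordinates in the second model in which $\tilde\Sigma=I$. Put $\tilde n=|\tilde V|$.

*Step 1: $\tilde a$ is Lipschitz.* By visibility, $(\tilde a(\tilde X_1),\tilde a(\tilde X_{1+\tau}))$ has the law of $(X^k_1,X^k_{1+\tau})$. Hence, for $s>0$,
$$
E\exp\big(s[\tilde a(\tilde X_{1+\tau})-\tilde a(\tilde X_1)]\big)\le\exp(s^2\tau/2+Cs\tau).
$$
Let $x,x'$ be points of approximate continuity of $\tilde a$ at distance $\Delta>0$. Choose sets of positive measure within distance $\varepsilon$ of these points, on which $\tilde a$ is within $\varepsilon$ of $\tilde a(x)$ and $\tilde a(x')$, respectively. Restrict the expectation to the event that $\tilde X_1$ and $\tilde X_{1+\tau}$ lie in these sets, and bound its probability by (3). Taking $s=\Delta/\tau$ and $\tau\to0$ gives
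$$
\Delta\big(\tilde a(x')-\tilde a(x)-2\varepsilon\big)-(\Delta+2\varepsilon)^2/2\le\Delta^2/2 .
$$
Let $\varepsilon\to0$. After a change on a null set, $\tilde a$ is $1$-Lipschitz.

*Step 2: fast excursions.* Fix $r>0$, put $\tau=r/s$, and define
$$
A_s^\pm\psi(x)=e^{-sr/2}E_x\big[e^{\pm s(X^k_\tau-x_k)}\psi(X_\tau)\big].
$$
Define $\tilde A_s^\pm$ in the same way using $\tilde a$. These pairs preserve matched pairs. To see this, truncate $x_k$ and $\tilde a$ at $\pm N$, use visibility, and let $N\to\infty$. The limit is dominated because both functions are Lipschitz.

Let $v=\Sigma e_k$. By Girsanov's theorem, $A_s^\pm1\le e^{r\sup|b_k|}$. For bounded continuous $\psi$ we also have, locally uniformly as $s\to\infty$,
$$
A_s^\pm\psi(x)\longrightarrow\exp\Big(\pm\int_0^rb_k(x\pm tv)\,dt\Big)\psi(x\pm rv).
$$
The two limit operators are inverse to each other. So Lemma 16 applies to $A_s^+A_s^-$ and to $A_s^-A_s^+$.

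In the second model, $\tilde X_\tau-\tilde X_0$ differs from a Brownian increment by $O(\tau)$. For $s\ge1$ this gives
$$
\tilde A_s^\pm1(x)\le C_r\,s^{\tilde n/2}\int e^{-sc_\pm(x,z)}\,dz,
$$
where
$$
c_\pm(x,z)=\frac{|z|^2}{2r}+\frac r2\mp\big(\tilde a(x+z)-\tilde a(x)\big)\ge\frac{(|z|-r)^2}{2r}.
$$
Thus $\tilde A_s^\pm1$ grows at most polynomially in $s$, uniformly in $x$. If $c_+(0,\cdot)$ had no zero, $\tilde A_s^+1$ would be exponentially small on a neighborhood of $0$. So would $\tilde A_s^+\tilde A_s^-1$, contradicting Lemma 16. The same argument applies to $c_-$.

*Step 3: conclusion.* We have found $z_\pm$ with $|z_\pm|=r$ and $\tilde a(z_\pm)=\tilde a(0)\pm r$. The Lipschitz bound forces $z_+=-z_-=r\theta_r$ for a unit vector $\theta_r$. For every $x$ it also gives
$$
r-|x-r\theta_r|\le\tilde a(x)-\tilde a(0)\le|x+r\theta_r|-r .
$$
Let $r\to\infty$ along a sequence with $\theta_r\to\theta$. Both bounds tend to $\theta\cdot x$. ∎

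*Proof of Theorem 7.* Start from the visible pairs $(x_i,\tilde x_i)$, $i\in O$, and apply Lemmas 17 and 18 repeatedly. Since $V=\mathrm{an}(O)$, we obtain affine functions $\tilde a_k$, $k\in V$, such that each $(x_k,\tilde a_k)$ is visible. Put $T=(\tilde a_k)_{k\in V}$.

Starting from $(1,1)$, alternate multiplication by bounded functions of these coordinates with the semigroups. All the resulting pairs are matched. Hence $X$ and $T\tilde X$ have the same finite-dimensional distributions at positive times, and by continuity the same law. This gives $|\tilde V|\ge|V|$. Exchanging the two models gives equality, so $T$ is invertible. ∎

## Appendix B. Proof of Theorem 8

### B.1 Identification

Let $\mathcal P$ be the smooth complex functions all of whose derivatives have polynomial growth. Let $P_t$ be the semigroup of the solution killed at explosion. By the moment assumption, the definition of a matched pair extends to $\mathcal P$. We need three facts.

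(a) Matched pairs in $\mathcal P$ are preserved by multiplication with $(x_i,\tilde x_i)$ for $i\in O$, by dominated convergence. They are preserved by $(L,\tilde L)$, because Itô's formula shows that $\nu KL\psi$ is the right derivative of $\nu KP_t\psi$ at $t=0$.

(b) If $\psi$ is bounded and $t>0$, then $P_t\psi\in\mathcal P$. Indeed, it is a bounded solution of the backward equation. Rescale a parabolic cylinder around $(t,x)$ of radius proportional to $(1+|x|)^{-N}$ to unit size. For $N$ large, the rescaled coefficients and any prescribed number of their derivatives are bounded uniformly in $x$. Interior Schauder estimates then give polynomial bounds on the derivatives.

(c) If multiplication by an affine pair $(a,\tilde a)$ preserves matched pairs in $\mathcal P$, then multiplication by $(e^{\mathrm ia},e^{\mathrm i\tilde a})$ preserves bounded matched pairs in $\mathcal P$. Indeed, $\lambda\mapsto\nu K(e^{\mathrm i\lambda a}\psi)$ and its counterpart are analytic in a strip around the real axis and have the same derivatives at $0$.

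Let $\mathcal U$ be the real linear space of pairs of affine functions in the unital algebra generated by $(L,\tilde L)$ and $(x_i,\tilde x_i)$, $i\in O$. Take $(a,\tilde a)$ and $(a',\tilde a')$ in $\mathcal U$. By (2), $q_a$ and $\tilde q_{\tilde a}$ are both polynomials of degree at most two. Since $[[L,q_a],a']=\Gamma(q_a,a')$, the pair
$$
\big(\Gamma(q_a,a'),\ \tilde\Gamma(\tilde q_{\tilde a},\tilde a')\big)
$$
belongs to $\mathcal U$. If $a,a'$ have linear parts $u,u'$, then $\Gamma(q_a,a')$ has linear part $Q(u)\Sigma u'$.

By (P), $\mathcal U$ therefore contains a pair $(x_k,\tilde a_k)$ for every $k\in V$, and we take $\tilde a_i=\tilde x_i$ for $i\in O$. Put $T=(\tilde a_k)$. Using (a), (b) and (c), alternate multiplication by exponentials with the semigroups. This shows that $X$ and $T\tilde X$ have the same finite-dimensional characteristic functions, which proves part 2.

### B.2 Genericity

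*Condition (P).* Every vector in the smallest subspace $U$ allowed in (P) arises from the $e_i$, $i\in O$, by finitely many linear combinations and operations $(u,u')\mapsto Q(u)\Sigma u'$. Each such expression is polynomial in the coefficients of $b$. So the drifts violating (P) are the common zeros of a family of determinants, and it suffices to find one compatible drift satisfying (P).

First consider a drift $p\,e_i$, where $p$ is homogeneous of degree $d$ in the variables of a set $R\ni i$. Let $Q_i$ be the corresponding matrix $Q(e_i)$. We claim that $p$ can be chosen so that the vectors $(Q_i\Sigma)^me_i$, $m\ge0$, span $\mathbb R^R$.

Take linear coordinates $(y,z)$ on $\mathbb R^R$, with $y$ proportional to $x_i$, in which the diffusion matrix is the identity. The drift then has the form $\partial_yB\cdot(1,\beta)$, where $\beta$ is a fixed vector and $B$ is an arbitrary homogeneous polynomial of degree $d+1$. By (2), $Q_i$ is proportional to the Hessian of
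$$
\partial_y^{2d-2}\big(\tfrac12|\nabla_zB|^2-\tfrac12(\partial_yB)^2-\partial_yB\;\beta\cdot\nabla_zB\big).
$$
Let $\Lambda$ be diagonal with distinct entries, and take
$$
B=\frac{y^{d+1}}{d+1}+\delta\Big(\frac{y^d\,\zeta\cdot z}{d}+\frac{y^{d-1}z^T\Lambda z}{2(d-1)}\Big).
$$
Up to $O(\delta^2)$, the $zy$-block of the Hessian is $-\delta(2d-1)!\,(\zeta+\Lambda\beta/(d-1))$ and the $zz$-block is $-\delta(2d-2)!\,\Lambda$. Choose $\zeta$ so that $\zeta+\Lambda\beta/(d-1)=(1,\dots,1)^T$. By the Vandermonde determinant, for small $\delta\neq0$ the $zy$-block is a cyclic vector for the $zz$-block. This proves the claim.

Now number the nodes $1,\dots,n$ so that $O$ comes first and every hidden node $k$ has a child $c(k)<k$. Put $R_i=\{i\}\cup\{k:c(k)=i\}$, and choose $p_i$ for $R_i$ as in the claim. Consider the compatible drift $b_i^\varepsilon=\varepsilon^ip_i$, with smallest subspace $U_\varepsilon$. Along a sequence $\varepsilon\to0$, these subspaces have constant dimension and converge to a subspace $U_0$.

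Suppose $e_1,\dots,e_i\in U_0$. Then there are $u_\varepsilon\in U_\varepsilon$ converging to $e_i$ whose first $i-1$ coordinates vanish. The polynomial $u_\varepsilon\cdot b^\varepsilon$ depends only on $x_i,\dots,x_n$, and $\varepsilon^{-i}u_\varepsilon\cdot b^\varepsilon\to p_i$. In (2) use
$$
B_\varepsilon(x)=\int_0^{x_i/v_i}(u_\varepsilon\cdot b^\varepsilon)(x-sv)\,ds,\qquad v=\Sigma u_\varepsilon .
$$
This also depends only on $x_i,\dots,x_n$, so $b^\varepsilon\cdot\nabla B_\varepsilon$ involves only the drifts $b_j^\varepsilon$ with $j\ge i$. It follows that $\varepsilon^{-2i}Q(u_\varepsilon)\to Q_i$. Hence $U_0$ is invariant under $Q_i\Sigma$ and contains $\mathbb R^{R_i}$.

Node $i+1$ is either observed or lies in some $R_j$ with $j\le i$. By induction $U_0=\mathbb R^V$, so (P) holds for $b^\varepsilon$ along the sequence.

*Condition (N2).* Suppose $(u,w)$ violates (N2). Let $I$ be the nonempty set of $j$ such that $u_j\ne0$ and $w$ does not vanish on $\mathrm{pa}(j)$. Put $R=\mathrm{pa}(I)\supseteq I$. Then
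$$
\sum_{j\in I}u_j\,\partial_wb_j=0 .
$$
This equation involves only $u_I$ and $w_R$, which up to scaling range over a semialgebraic set of dimension at most $2|R|-2$.

For fixed $(u,w)$, each $\partial_wb_j$ with $j\in I$ can be any polynomial of degree at most $d-1$ in $x_{\mathrm{pa}(j)}$. As $b$ varies, the left side therefore takes the values $x_k$ and $x_k^2$ for all $k\in R$. The equation thus imposes at least $2|R|$ independent linear conditions on $b$. So the drifts violating (N2) form a semialgebraic set of positive codimension, which lies in a proper algebraic subset. ∎
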